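# The global Gan–Gross–Prasad conjecture for unitary groups: a proof by regular test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beuzart-Plessis, Chaudouard and Zydor completed the proof of the Gan–Gross–Prasad and Ichino–Ikeda conjectures for $U_n\times U_{n+1}$ by treating endoscopic parameters. We give a shorter proof of both theorems, in the same generality, using only absolutely convergent trace formulas. At a split unramified place, tempered or not, we replace the unit of the Hecke algebra by a function with regular semisimple support and the same relative character. We then identify the Flicker–Rallis period of the automorphic kernel with a single Eisenstein series by pairing it with pseudo-Eisenstein series.

## 1. Introduction

### 1.1. The two theorems

**1.1.1.** Let $E/F$ be a quadratic extension of number fields, with involution $c$ and quadratic character $\eta$, and let $\mathbb A$ be the adèles of $F$. Fix $n\geq1$, and let $\mathcal H$ be the set of classes of non-degenerate Hermitian spaces of rank $n$. For $h\in\mathcal H$, embed $U'_h=U(h)$ diagonally in $U_h=U(h)\times U(h\oplus N_{E/F})$. Put $G_m=\mathrm{Res}_{E/F}\mathrm{GL}_m$ and $G=G_n\times G_{n+1}$. For an $F$-group $L$, write $[L]=L(F)\backslash L(\mathbb A)$.

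**1.1.2. Arthur parameters.** A *Hermitian Arthur parameter* of $G_m$ is the representation induced from pairwise non-isomorphic conjugate self-dual cuspidal representations $\pi_i$ such that each $L(s,\pi_i,\mathrm{As}^{(-1)^{m+1}})$ has a pole at $s=1$. A Hermitian Arthur parameter of $G$ is a product $\Pi=\Pi_n\boxtimes\Pi_{n+1}$ of two of these. We let $r$ be the total number of cuspidal factors, so that the component group $S_\Pi$ has order $2^r$.

We call $\Pi$ a *weak base change* of a cuspidal representation $\sigma$ of $U_h(\mathbb A)$ if $\Pi_v$ is the base change of $\sigma_v$ at almost all split places. For $\varphi\in\sigma$, set $\mathcal P_h(\varphi)=\int_{[U'_h]}\varphi(x)\,dx$.

**Theorem 1.1.** *For a Hermitian Arthur parameter $\Pi$ of $G$, the following are equivalent.*

1. *The complete Rankin–Selberg $L$-function satisfies $L(\frac12,\Pi)\neq0$.*
2. *For some $h\in\mathcal H$, the form $\mathcal P_h$ is nonzero on an irreducible cuspidal subrepresentation of $U_h(\mathbb A)$ with weak base change $\Pi$.*

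**1.1.3. The refinement.** Suppose that $\sigma$ is cuspidal and everywhere tempered. By [Mo, KMSW] its base change $\Pi$ is a Hermitian Arthur parameter. Put
$$\mathcal L(s,\sigma)=\prod_{i=1}^{n+1}L(s+i-\tfrac12,\eta^i)\,\frac{L(s,\Pi)}{L(s+\frac12,\sigma,\mathrm{Ad})}.$$
Use Tamagawa measures, and factor the one on $U'_h(\mathbb A)$ as $\prod_v dx_v$.

**Theorem 1.2.** *Every nonzero $\varphi=\otimes_v\varphi_v\in\sigma$ satisfies*
$$\frac{|\mathcal P_h(\varphi)|^2}{\int_{[U_h]}|\varphi|^2}=\frac{\mathcal L(\frac12,\sigma)}{|S_\Pi|}\prod_v\frac{\int_{U'_h(F_v)}(\sigma_v(x_v)\varphi_v,\varphi_v)\,dx_v}{\mathcal L(\frac12,\sigma_v)\,(\varphi_v,\varphi_v)}.$$

These statements were conjectured in [GGP] and [Ha]. They were proved under local hypotheses in [Z1, Z2, Xu, BP3, BP4], for cuspidal $\Pi$ in [BLZZ], and in general in [BCZ].

### 1.2. The comparison of trace formulas

**1.2.1. Earlier work.** All these proofs compare the relative trace formulas of Jacquet and Rallis [JR]. Zhang [Z1] used a supercuspidal place to simplify the spectral sides. He used a second place, where the test function has regular semisimple support, to simplify the geometric sides. The representation had to be tempered there, so that the appendix to [Z1] by Ichino and Zhang would apply.

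The second condition was removed by Zydor's truncated formulas [Zy] and the singular transfer of Chaudouard–Zydor [CZ]. The first was removed by the multipliers of [BLZZ]. For non-cuspidal $\Pi$, the authors of [BCZ] then had to extend the truncated spectral expansion to Schwartz functions and compute its term attached to $\Pi$.

**1.2.2. The method.** We keep the multipliers and return to regular support. There are three steps.

1. Regular support can be imposed at any split unramified place without assuming temperedness (Proposition 3.1). Both trace formulas then converge absolutely and contain only regular semisimple orbits.
2. If the test function isolates $\Pi$, the Flicker–Rallis period of its kernel is an Eisenstein series (Proposition 5.2). We check this against pseudo-Eisenstein series, where a single orbit contributes. The factor $|S_\Pi|^{-1}$ is the ratio of two Haar measures.
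3. By regularity, this Eisenstein series decays rapidly on $[G_n]$, and ordinary unfolding gives its period (Proposition 5.4).

Thus we need no truncation, no regularized periods, no spectral decomposition of a continuous family, and no bounds in vertical strips. No result of [BCZ] is used. We do not reprove their formula for Zydor's distribution on arbitrary test functions, since the two theorems do not require it.

**1.2.3. Sources.** Like [BCZ], we quote smooth transfer, the fundamental lemma and the results of [BLZZ]. Theorem 1.2 also uses [Mo, KMSW, BP1, BP4]. Remark 2.2 describes an indirect dependence on [Zy, CZ].

Proposition 3.1 rests on a convergence result of Li–Liu–Su–Sun [LLSS]. The orbit calculation in Lemma 5.3 is a simple case of the method of Jacquet–Lapid–Rogawski [JLR]. The identities of Section 4 are due to [BCZ] and, for split algebras, to [FLO, Appendix A]. We prove them differently, by a Fourier inversion of the kind found in [Z2, LM]. The auxiliary local vector in Proposition 5.4 is a device from converse theorems [CPS]. Sections 6.2 and 6.3 are the usual deductions, as in [Z1, Z2, BLZZ, BCZ].

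### 1.3. Outline

Section 2 fixes notation and states the global results we quote. Section 3 constructs regular test functions. Section 4 compares two expressions for the Flicker–Rallis functional. Section 5 computes the contribution of $\Pi$, and Section 6 proves the two theorems.

## 2. Preliminaries

### 2.1. Groups and measures

**2.1.1.** Let $H=G_n$, embedded diagonally in $G$, and let $G'=\mathrm{GL}_{n,F}\times\mathrm{GL}_{n+1,F}$. For a subgroup of $G$ or $G_m$, a prime denotes the fixed points of $c$. Put
$$\eta_{G'}(g)=\eta(\det g_n)^{n+1}\eta(\det g_{n+1})^n.$$
This character is trivial on $Z'(\mathbb A)$, where $Z'$ is the centre of $G'$.

Let $N_m\subset P_m\subset G_m$ be the upper unipotent and mirabolic subgroups, and put $N=N_n\times N_{n+1}$ and $P=P_n\times P_{n+1}$. Our *standard* parabolic subgroups are block **lower** triangular. We write $\mathcal S$ for Schwartz spaces, $R$ for right translation, $f^*(g)=\overline{f(g^{-1})}$, and $K_f(x,y)=\sum_\gamma f(x^{-1}\gamma y)$.

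**2.1.2.** Fix $\iota\in E^\times$ of trace zero and a nontrivial character $\psi'$ of $\mathbb A/F$. Put $\psi(x+\iota y)=\psi'(y)$, and define $\psi_N(u)=\psi((-1)^m\sum u_{i,i+1})$ on $N_m$.

Give $F_v$ its self-dual measure and $E_v$ the measure $dx\,dy$. On general linear groups use $|\det g|^{-m}\prod dg_{ij}$, and on unipotent groups use the product of the coordinate measures. On unitary groups use rational invariant volume forms. Adelic groups carry Tamagawa measures. For a large finite set of places $S$, we write the Tamagawa measure of a reductive group $L$ as
$$(\Delta_L^S)^{-1}\prod_{v\in S}dg_v\times dg^S,$$
where $dg^S$ gives mass one to the group $K_L^S$ of integral points outside $S$.

**2.1.3.** If $M$ is a product of $r$ groups $G_m$, let $A_M^\infty=A_{M'}^\infty\simeq\mathbb R_{>0}^r$ be the group of positive real scalars in each block. Its measure is transported from $\prod dt_i/t_i$ by the maps $|\det|_E$ when we write $A_M^\infty$, and by the maps $|\det|_F$ when we write $A_{M'}^\infty$. Hence
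$$da_M=2^r\,da_{M'}.\tag{1}$$

### 2.2. Relative characters

**2.2.1. Eisenstein series.** Fix a Hermitian Arthur parameter $\Pi$. Its local components are irreducible, unitary and generic. Its cuspidal datum $\chi$ consists of the pairs $(Q,\tau)$, with $Q=MN_Q$ standard, obtained by ordering the cuspidal factors of $\Pi_n$ and of $\Pi_{n+1}$. Let $\mathcal A_{Q,\tau}$ be the corresponding induced space of automorphic forms.

The Eisenstein series at the origin, $\phi\mapsto E(\phi)$, maps each $\mathcal A_{Q,\tau}$ isomorphically onto one and the same space, which we identify with $\Pi$. Since the factors are distinct, the constant term formula gives
$$E(\phi)_Q-\phi\in\bigoplus_{\tau_1\not\simeq\tau}\mathcal A_{Q,\tau_1}.\tag{2}$$
See [MW, II.1.7, IV.1] for these facts.

**2.2.2. Three forms on $\Pi$.** Let $W_\varphi$ be the Whittaker function of $\varphi\in\Pi$. The integral
$$Z(s,\varphi)=\int_{N_n(\mathbb A)\backslash H(\mathbb A)}W_\varphi(x)|\det x|_E^s\,dx$$
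converges for large $\Re s$ and continues to a holomorphic multiple of $L(s+\frac12,\Pi)$ [JPSS, Ja]. Put $\lambda(\varphi)=Z(0,\varphi)$.

Write $L(s,\Pi,\mathrm{As}_G^\pm)=\prod_{m=n,n+1}L(s,\Pi_m,\mathrm{As}^{\pm(-1)^{m+1}})$. The product of these two functions is $L(s,\Pi\times\Pi^\vee)=\prod_mL(s,\Pi_m\times\Pi_m^\vee)$. With a star denoting the leading Laurent coefficient, set for large $S$
$$\beta(\varphi)=\frac{L^{S,*}(1,\Pi,\mathrm{As}_G^+)}{\Delta_{G'}^S}\int_{N'(F_S)\backslash P'(F_S)}W_\varphi\,\eta_{G'},$$
$$\langle\varphi,\varphi_1\rangle_\Pi=\frac{L^{S,*}(1,\Pi\times\Pi^\vee)}{\Delta_G^S}\int_{N(F_S)\backslash P(F_S)}W_\varphi\overline{W_{\varphi_1}}.$$
These forms are continuous and independent of $S$ [Fl1, JS]. The second is an invariant inner product [Be, Ba].

**2.2.3.** For $f\in\mathcal S(G(\mathbb A))$, there is a unique smooth vector $\varphi_f\in\Pi$ such that
$$\langle\varphi,\varphi_f\rangle_\Pi=\beta(\Pi(f^*)\varphi)\qquad(\varphi\in\Pi).\tag{3}$$
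Indeed, Schwartz functions send distribution vectors to smooth vectors [BK]. Define
$$I_\Pi(f)=\lambda(\varphi_f)=\sum_\varphi\lambda(\Pi(f)\varphi)\overline{\beta(\varphi)},\qquad J_\sigma(f^h)=\sum_\varphi\mathcal P_h(\sigma(f^h)\varphi)\overline{\mathcal P_h(\varphi)}.$$
The sums run over orthonormal bases of $\Pi$ and of a cuspidal representation $\sigma$ of $U_h(\mathbb A)$, adapted to maximal compact subgroups.

Define $I^\natural_{\Pi_v}$ in the same way, using the two local mirabolic integrals and the value at $s=0$ of $Z_v(s,\cdot)/L(s+\frac12,\Pi_v)$. All three local forms are nonzero (see [JPSS, Ja] for the last), so $I^\natural_{\Pi_v}$ is a nonzero continuous distribution.

### 2.3. Matching

**2.3.1.** For a matrix $X=\begin{pmatrix}A&b\\ b'&d\end{pmatrix}$ with $A$ of size $n$, let $d^+(X)$ have columns $A^ib$ and let $d^-(X)$ have rows $b'A^i$, for $0\le i<n$. Put
$$D(X)=\det(d^-(X)d^+(X)),\qquad \nu(g)=g_n^{-1}g_{n+1},\qquad s(g)=\nu(g)(\nu(g)^c)^{-1}.$$
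A basis of $h$ embeds $U_h$ in $G$. An element $\gamma\in G$ is *regular semisimple* if $D(s(\gamma))\ne0$, and $\delta\in U_h$ is so if $D(\nu(\delta))\neq0$. Such elements have trivial stabilizers, and there is a natural bijection [Z1, §2]
$$H(F)\backslash G_{\rm rs}(F)/G'(F)\simeq\bigsqcup_hU'_h(F)\backslash U_{h,\rm rs}(F)/U'_h(F).\tag{4}$$
The same holds over $F_v$. We write $O(\gamma,\cdot)$ and $O(\delta,\cdot)$ for the orbital integrals, the first being twisted by $\eta_{G'}$.

**2.3.2.** A function $f_v$ on $G(F_v)$ *matches* a collection $(f_v^{h_v})$, indexed by the local Hermitian spaces, if $\Omega_v(\gamma)O(\gamma,f_v)=O(\delta,f_v^{h_v})$ for corresponding orbits. Here $\Omega_v$ is the usual transfer factor, whose product over all places is $1$ on rational elements. We quote the following facts.

* At a finite place, every Schwartz function and every collection has a match [Z1]. At an archimedean place, those having a match form dense subspaces on both sides [Xu].
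* At a split place where the transfer factor is unramified, $f_v$ matches $f_v^\flat(g)=\int_{G'(F_v)}f_v(gy,y)\,dy$ [Z1, Proposition 2.5].
* At almost every place, with volumes normalized to one, the unit of the Hecke algebra matches the unit for the unramified space and $0$ for the other [Yu].

**2.3.3. Families.** From now on, $S$ contains the archimedean places, the exceptions to the last fact, and all places where our data ramify. Let $\mathcal H^S$ be the finite set of $h$ having self-dual lattices outside $S$. An *$S$-family* consists of functions
$$f=\Delta_H^S\Delta_{G'}^S\bigotimes_{v\in S}f_v\otimes\mathbf 1_{K_G^S},\qquad f^h=(\Delta_{U'_h}^S)^2\bigotimes_{v\in S}f_v^{h_v}\otimes\mathbf 1_{K^S_{U_h}}\quad(h\in\mathcal H^S),$$
where $f_v$ matches $(f_v^{h_v})$ for each $v\in S$. We put $f^h=0$ for $h\notin\mathcal H^S$. For orbits corresponding under (4), we then have
$$O(\gamma,f)=O(\delta,f^h).\tag{5}$$
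The unramified Rankin–Selberg computation and the definitions give
$$I_\Pi(f)=\frac{L(\frac12,\Pi)}{L^S(1,\Pi,\mathrm{As}_G^-)}\prod_{v\in S}I^\natural_{\Pi_v}(f_v).\tag{6}$$
The denominator is finite and nonzero, because both starred $L$-functions in §2.2.2 have a pole of order $r$.

### 2.4. Isolation

Call $f\in\mathcal S(G(\mathbb A))$ *isolating* if $R(f)$ kills the component of $L^2(Z'(\mathbb A)G(F)\backslash G(\mathbb A))$ attached to every cuspidal datum other than $\chi$.

Decompose the cuspidal spectrum of each $U_h$ into orthogonal irreducible subspaces. Let $\mathcal A_h^S$ be the set of summands that are unramified outside $S$ and have base change $\Pi_v$ at every split $v\notin S$.

**Theorem 2.1** (Beuzart-Plessis–Liu–Zhang–Zhu). *The members of $\mathcal A_h^S$ have the same infinitesimal character. For every $S$-family there are Schwartz functions $\mu\star f$ and $\mu^h\star f^h$, the latter zero for $h\notin\mathcal H^S$, with the following properties.*

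1. *They satisfy (5), and their components at the finite places of $S$ are those of $f$ and $f^h$.*
2. *The function $\mu\star f$ is isolating, and $\Pi(\mu\star f)=\Pi(f)$.*
3. *The operator $R(\mu^h\star f^h)$ equals $R(f^h)$ on the members of $\mathcal A_h^S$, and vanishes on their orthogonal complement in $L^2([U_h])$.*

We give the references to [BLZZ] in the preprint numbering used by [BCZ]. Property 2 is Theorem 3.17, together with Ramakrishnan's multiplicity one theorem for split places. Property 3 is Theorem 3.6. Theorem 4.12 supplies its non-CAP hypothesis and the assertion about infinitesimal characters. Proposition 4.8 and Lemma 4.10 allow the multipliers to be chosen compatibly with matching.

By Harish-Chandra's finiteness theorem, only finitely many members of $\mathcal A_h^S$ have nonzero vectors of any given level.

**Remark 2.2.** In [BLZZ], Theorem 4.12 is itself obtained from the Jacquet–Rallis formulas, in the framework of [Zy, CZ]. It also follows from [Mo, KMSW]. Quoting [BLZZ] keeps Theorem 1.1 independent of the endoscopic classification, exactly as in [BCZ].

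## 3. Regular test functions

We show that regular semisimple support can be imposed at a split unramified place, and that it makes both trace formulas converge.

### 3.1. The local statement

Let $k$ be a $p$-adic field. Put $\mathbf G=\mathrm{GL}_n(k)\times\mathrm{GL}_{n+1}(k)$, $\mathbf H=\mathrm{GL}_n(k)$ and $\mathbf G_{\rm rs}=\{g:D(\nu(g))\neq0\}$.

An irreducible generic representation $\rho$ of $\mathbf G$ and its contragredient carry nonzero $\mathbf H$-invariant forms $\ell$ and $\ell^\vee$, unique up to scalars [JPSS, AGRS]. Regard $\ell^\vee$ as a distribution vector of $\rho$, and $\ell$ as one of $\rho^\vee$. For $\Phi\in C_c^\infty(\mathbf G)$, put $j_\rho(\Phi)=\ell(\rho(\Phi)\ell^\vee)$.

**Proposition 3.1.** *Suppose that $\rho$ is also unitary and unramified. There is a compact open subgroup $K\subset\mathbf G$ with the following property. For every finite set $\Sigma$ of irreducible representations not isomorphic to $\rho$, some bi-$K$-invariant $\Phi\in C_c^\infty(\mathbf G_{\rm rs})$ satisfies*
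$$j_\rho(\Phi)\neq0,\qquad\rho_1(\Phi)=0\quad(\rho_1\in\Sigma).$$

### 3.2. Proof of Proposition 3.1

**3.2.1. The open orbit.** The group $\mathbf H$ has a unique open orbit on the flag variety of $\mathbf G$, and acts freely on it [LLSS, Lemma 1.1]. Choose opposite Borel subgroups $B=TV$ and $B^-=TV^-$ in general position, so that both $B\mathbf H$ and $B^-\mathbf H$ are open.

After conjugating $B$ to the lower triangular subgroup, a character $\xi$ of $T$ has real exponents $x_1,\dots,x_{n+1}$ and $y_1,\dots,y_n$. By [LLSS, Proposition 1.4], the integral $\int_{\mathbf H}\phi(x)\,dx$ converges absolutely for all $\phi$ in the normalized induction $I_B(\xi)$, provided that
$$x_i+y_j<\tfrac12\quad(i+j\le n+1),\qquad x_i+y_j>-\tfrac12\quad(i+j>n+1).\tag{7}$$
It is then a nonzero $\mathbf H$-invariant form.

Our representation $\rho$ is a full principal series, and its inducing characters can be taken in any order. Each of its two lists of exponents lies in $(-\frac12,\frac12)$ and is symmetric about $0$ [JS]. If both lists are increasing, then (7) holds. Indeed, $x_i+y_j\geq\frac12$ forces $x_i,y_j>0$. By symmetry $i>\frac{n+2}2$ and $j>\frac{n+1}2$, so $i+j>n+1$. The other inequality is proved in the same way. The same applies to $\rho^\vee$.

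Write $\rho=I_B(\xi)$ with the exponents of $\xi^{-1}$ increasing for $B$. Then those of $\xi$ are increasing for $B^-$. By uniqueness, we may take $\ell^\vee$ and $\ell$ to be integration over $\mathbf H$ on $I_B(\xi^{-1})\simeq\rho^\vee$ and on $I_{B^-}(\xi)\simeq\rho$.

**3.2.2. Jacquet modules.** We use unnormalized Jacquet modules and put $\xi_B=\xi\delta_B^{1/2}$. Let $\mathcal M\subset\rho_V$ be the image of
$$\{\rho(\Phi)\ell^\vee:\Phi\in C_c^\infty(B\mathbf H)\}.$$
It is stable under $T$. By Frobenius reciprocity, $\mathrm{Hom}_T(\rho_V,\xi_B)$ is spanned by evaluation at $1$ on $I_B(\xi)$. This form is nonzero on $\mathcal M$, because
$$(\rho(\Phi)\ell^\vee)(1)=\int_{\mathbf H}\int_B\Phi(bx)\xi_B(b)\,d_lb\,dx.$$
So $\rho_V/\mathcal M$ has no quotient isomorphic to $\xi_B$. As $T$ is commutative and $\rho_V$ is finite dimensional, $\mathcal M$ contains the entire generalized $\xi_B$-eigenspace.

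In the same way, the image in $\rho^\vee_{V^-}$ of $\{\rho^\vee(\Phi)\ell:\Phi\in C_c^\infty(B^-\mathbf H)\}$ contains the generalized $\xi_B^{-1}$-eigenspace.

**3.2.3. The function.** For any admissible representation $\rho_1$, Casselman's pairing $(\rho_1)_V\times(\rho_1^\vee)_{V^-}\to\mathbb C$ is perfect and $T$-invariant. If $a\in T$ strictly contracts $V$, then for all vectors $w,w^\vee$,
$$\langle\rho_1(a^m)w,w^\vee\rangle=\langle a^mw_V,w^\vee_{V^-}\rangle\qquad(m\gg0).\tag{8}$$
See [Ca, §4.2].

By §3.2.2, we can choose $\Phi_1\in C_c^\infty(B\mathbf H)$ and $\Phi_2\in C_c^\infty(B^-\mathbf H)$ such that $(\rho(\Phi_1)\ell^\vee)_V$ is a $\xi_B$-eigenvector pairing nontrivially with $(\rho^\vee(\Phi_2)\ell)_{V^-}$. Choose $K$ so that both functions are right $K$-invariant.

Now let $\Sigma$ be given. The character $\xi_B$ does not occur in $(\rho_1)_V$ for $\rho_1\in\Sigma$, since otherwise $\rho_1$ would embed in $I_B(\xi)=\rho$. Hence some $z\in\mathbb C[T]$ kills all these Jacquet modules and satisfies $\xi_B(z)=1$. With $\check\Phi_2(g)=\Phi_2(g^{-1})$, put
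$$\Phi=\check\Phi_2*\delta_{a^m}*z*\Phi_1.$$
This function is bi-$K$-invariant, and (8) gives $j_\rho(\Phi)\neq0$ for large $m$. For $\rho_1\in\Sigma$, formula (8) shows that every matrix coefficient of $\rho_1(\Phi)$ between $K$-fixed vectors vanishes for large $m$. These vectors form finite dimensional spaces, so $\rho_1(\Phi)=0$ for large $m$.

**3.2.4. The support.** It remains to choose $a$. The support of $\Phi$ lies in $C_2a^mC_1$, where $C_2\subset\mathbf HB^-$ and $C_1\subset B\mathbf H$ are compact and independent of $a$ and $m$. Expand
$$D(\nu(xty))=\sum_\alpha c_\alpha(x,y)\alpha(t)\qquad(x,y\in\mathbf G,\ t\in T).$$
The sum runs over finitely many algebraic characters, and the $c_\alpha$ are nonzero regular functions. Take a strictly contracting $a$ for which the numbers $|\alpha(a)|$ are distinct, and let $\alpha_0$ give the largest. Then, uniformly on compact sets,
$$c_{\alpha_0}(x,y)=\lim_{m\to\infty}\alpha_0(a)^{-m}D(\nu(xa^my)).$$
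For $u\in V$ and $u^-\in V^-$, both $a^mua^{-m}$ and $a^{-m}u^-a^m$ tend to $1$. Since $D\circ\nu$ is bi-$\mathbf H$-invariant, it follows that
$$c_{\alpha_0}(x_1b^-,bx_2)=\alpha_0(b^-)\alpha_0(b)\,c_{\alpha_0}(1,1)\qquad(x_i\in\mathbf H,\ b\in B,\ b^-\in B^-).$$
The set $\mathbf HB^-\times B\mathbf H$ is Zariski dense, so $c_{\alpha_0}(1,1)\ne0$. Thus $c_{\alpha_0}$ has no zero on $C_2\times C_1$, and $C_2a^mC_1\subset\mathbf G_{\rm rs}$ for large $m$. ∎

### 3.3. The convergent trace formulas

**3.3.1.** Call a Schwartz function on $G(\mathbb A)$ or $U_h(\mathbb A)$ *regular* if, for some finite place $v_0$, it is supported on elements whose $v_0$-component is regular semisimple.

For an adelic vector put $\|z\|=\prod_w\max(1,|z_i|_w)$. For an invertible matrix, let $\|g\|$ be the height of $(g,g^{-1})$, and put $\|g\|_{[G]}=\inf_{\gamma\in G(F)}\|\gamma g\|$. For large $A_0$ the sum $\sum_\gamma\|\gamma\|^{-A_0}$ converges, and hence
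$$\sum_{\gamma\in G(F)}\|x^{-1}\gamma y\|^{-A_0}\ll(\|x\|_{[G]}\|y\|_{[G]})^{A_0}.\tag{9}$$

**Lemma 3.2.** *If $f$ is regular, then for every $A>0$,*
$$\sum_{\gamma\in G(F)}|f(x^{-1}\gamma y)|\ll(\|x\|_{[G]}\|y\|_{[G]})^{-A}\qquad(x\in H(\mathbb A),\ y\in G'(\mathbb A)).$$
*The same holds for a regular $f^h$, with $\gamma\in U_h(F)$ and $x,y\in U'_h(\mathbb A)$.*

*Proof.* Only regular semisimple $\gamma$ contribute. By (9) and the rapid decay of $f$, it suffices to bound $\|x\|_{[G]}$ and $\|y\|_{[G]}$ by a power of $\|g\|$, where $g=x^{-1}\gamma y$.

Put $X=s(\gamma)$ and $Y=s(g)=y_n^{-1}Xy_n$. The matrix $C=d^-(Y)d^+(Y)$ equals $d^-(X)d^+(X)$, so it lies in $\mathrm{GL}_n(E)$. By the product formula, $\det C$ and its inverse have the same height. The entries of $C^{-1}$ therefore have height bounded by a power of $\|g\|$. Now
$$d^-(X)y_n=d^-(Y),\qquad(d^-(X)y_n)^{-1}=d^+(Y)C^{-1},$$
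and $d^-(X)$ is rational. This bounds $y_n$ modulo rational points. The identities $x=\gamma_ny_ng_n^{-1}$ and $y_{n+1}=\gamma_{n+1}^{-1}xg_{n+1}$ give the other bounds. For $U_h$, use $\nu$ in place of $s$. ∎

**3.3.2.** Heights dominate small powers of $|\det|^{\pm1}$, and the norm-one automorphic quotients have finite volume. So for regular functions the integrals
$$I(f)=\int_{[H]}\int_{[G']}K_f(x,y)\eta_{G'}(y)\,dy\,dx,\qquad J^h(f^h)=\int_{[U'_h]^2}K_{f^h}(x,y)\,dx\,dy$$
converge with absolute values inside the sums. The first still does so after inserting $|\det x|_E^s$, for any $s$. Each integral unfolds to the sum of its regular semisimple orbital integrals. By (4), regular functions satisfying (5) therefore satisfy
$$I(f)=\sum_hJ^h(f^h).\tag{10}$$

## 4. The Flicker–Rallis functional

In this section we express $\beta$ and $\langle\cdot,\cdot\rangle_\Pi$ in terms of the inducing data.

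### 4.1. Local comparison

**4.1.1.** In this subsection $F$ is a local field of characteristic zero, $E=F\oplus\iota F$ is a quadratic étale algebra, and groups stand for their $F$-points. We take a nontrivial character $\psi$ of $E/F$ and put $\psi_N(u)=\psi(\sum u_{i,i+1})$. The measures on $F$ and $\iota F$ are dual under $\psi(xy)$, and $E$ has the product measure.

For $W$ in the Whittaker model of an irreducible unitary generic representation of $G_m$, put
$$\beta_k(W)=\int_{N'_{k-1}\backslash G'_{k-1}}W(g)|\det g|_F^{k-m}\,dg\qquad(1\le k\le m).$$
Thus $\beta_1(W)=W(1)$, and $\beta_m$ is the mirabolic integral.

These integrals converge absolutely and are continuous in $W$. Indeed, the Jacquet–Shalika bound gives an $\varepsilon>0$ such that, for every $A$,
$$|W(t\kappa)|\ll\delta(t)|\det t|_F^{\varepsilon-1}\prod_{i<m}(1+|t_i/t_{i+1}|)^{-A}.$$
Here $t\in G'_{m-1}$ is diagonal, $\delta$ is the modulus of the upper triangular subgroup of $G'_m$, and $\kappa$ lies in a compact set. The implied constant is a continuous seminorm of $W$ [BP2, §2.6].

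We use the following uniqueness statement: *if the representation has a nonzero continuous $G'_m$-invariant form, then the space of such forms is $\mathbb C\beta_m$.* When $E$ is a field, this space has dimension one by [Fl2, AG], and $\beta_m$ belongs to it by Ok's theorem [Of, Theorem 3.1] and by [Ke, Theorem 1.1]. When $E$ is split, use Schur's lemma and [Be, Ba].

**4.1.2.** Let $Q=MN_Q\subset G_m$ be standard, and let $V\subset N_m$ be the unipotent radical of the opposite parabolic subgroup. Let $\tau$ be an irreducible unitary generic $M'$-distinguished representation of $M$, realized in its Whittaker model. Let $\beta_M$ be the product of the mirabolic integrals of its blocks.

For $\phi$ in the irreducible representation $I_Q(\tau)$, let $\mathbf W(\phi)$ be the Whittaker function given by Jacquet's integral. If $\phi|_V$ has compact support, then
$$\mathbf W(\phi)(1)=\int_V\phi(u)(1)\psi_N(u)^{-1}\,du.$$
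Such $\phi$ form an $N_m$-stable subspace $I^0$.

**Proposition 4.1.** *For every $\phi\in I_Q(\tau)$,*
$$\int_{Q'\backslash G'_m}\beta_M(\phi(g))\,dg=\beta_m(\mathbf W(\phi)).$$

*Proof.* The left side equals $\int_{V'}\beta_M(\phi(u))\,du$ and is a nonzero invariant form. It is therefore $C\,\beta_m(\mathbf W(\phi))$ for some constant $C$. We find $C$ by applying the same Fourier inversions to both sides.

Let $X_k\simeq(\iota F)^{k-1}$ be the subgroup of $N_m$ whose only off-diagonal entries $x_1,\dots,x_{k-1}\in\iota F$ lie in column $k$. Choose $\omega\in C_c^\infty(\iota F)$ equal to $1$ near $0$. For $\epsilon\in F^\times$ put $\omega_\epsilon(x)=\prod_{i<k}\omega(\epsilon^{k-i}x_i)$. For a linear form $b$, define
$$(\mathcal D_kb)(w)=\lim_{\epsilon\to0}\int_{X_k}b(xw)\psi_N(x)^{-1}\omega_\epsilon(x)\,dx$$
whenever the limit exists.

*The Whittaker side.* Fibre the integral defining $\beta_k$ over the last row $y$ of $g\in G'_{k-1}$. If $g_y$ has last row $y$, we obtain
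$$\beta_k(xW)=\int_{F^{k-1}}\Psi(y)\psi(y\cdot x)\,dy,\qquad\Psi(y)=|\det g_y|_F^{k-1-m}\beta_{k-1}(g_yW).$$
The function $\Psi$ is integrable, and it is continuous at $(0,\dots,0,1)$. The Fourier transforms of the $\omega_\epsilon$ form an approximate identity, and they tend to zero uniformly outside every neighbourhood of $0$. Hence
$$\mathcal D_k\beta_k=\beta_{k-1}.\tag{11}$$

*The induced side.* Let $V_k\subset V$ be the subgroup whose first $k$ columns have entries in $F$. Suppose that the block of $M$ containing $k$ begins at $a+1$. Let $\beta_{M,k}$ be the product of the mirabolic integrals on the earlier blocks, the form $\beta_{k-a}$ on this block, and evaluation at $1$ on the later blocks. On $I^0$ put
$$b_k(\phi)=\int_{V_k}\beta_{M,k}(\phi(u))\psi_N(u)^{-1}\,du.$$
Then $b_m$ is the left side of the proposition, and $b_1(\phi)=\mathbf W(\phi)(1)$. We claim that $\mathcal D_kb_k=b_{k-1}$.

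Write $x=x_Vx_M\in X_k$, where $x_V\in V$ contains the first $a$ coordinates and $x_M\in M$ contains the rest. For fixed $x_M$, the substitution $u_1=x_M^{-1}ux_Vx_M$ is a measure preserving bijection $V_k\times(X_k\cap V)\to V_{k-1}$. The integral defining $(\mathcal D_kb_k)(\phi)$ becomes
$$\int_{X_k\cap M}\int_{V_{k-1}}\beta_{M,k}(\tau(x_M)\phi(u_1))\,\psi_N(u_1x_M)^{-1}\,\omega_\epsilon(x_V)\omega_\epsilon(x_M)\,du_1\,dx_M.$$

Here $u_1$ stays in a compact set. The upper left block $A$ of size $k-1$ is the same for $u$ and $u_1$, and has entries in $F$. Comparing the $k$-th columns in $ux=x_Mu_1$ modulo $F^{k-1}$ shows that $Ax-x_M$ is bounded. Thus $|x_V|\ll1+|x_M|$.

On the support of $\omega_\epsilon(x_M)$ we have $|x_M|\ll|\epsilon|^{-(k-a-1)}$. The coordinates of $x_V$ are scaled by powers of $\epsilon$ of exponent at least $k-a$. So $\omega_\epsilon(x_V)=1$ there when $\epsilon$ is small. Now apply (11), in the block containing $k$, to the vector $\int_{V_{k-1}}\phi(u_1)\psi_N(u_1)^{-1}du_1$. This proves the claim. If $k=a+1$, there is no variable $x_M$, and one simply uses $\beta_{M,k}=\beta_{M,k-1}$.

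Finally, apply $\mathcal D_m,\dots,\mathcal D_2$ in turn to the identity $b_m=C\,\beta_m\circ\mathbf W$ on $I^0$. We get $b_1=Cb_1$. Since $b_1\ne0$, we have $C=1$. ∎

### 4.2. Global comparison

We return to number fields. For $(Q,\tau)\in\chi$ and $\phi,\phi_1\in\mathcal A_{Q,\tau}$, put
$$J(\phi)=\int_{Q'(\mathbb A)\backslash G'(\mathbb A)}\int_{A_{M'}^\infty\backslash[M']}\delta_Q(m)^{-1/2}\phi(mg)\eta_{G'}(mg)\,dm\,dg,$$
$$\langle\phi,\phi_1\rangle_Q=\int_{Q(\mathbb A)\backslash G(\mathbb A)}\int_{A_M^\infty\backslash[M]}\delta_Q(m)^{-1}\phi(mg)\overline{\phi_1(mg)}\,dm\,dg.$$

**Proposition 4.2.** *We have $J(\phi)=\beta(E(\phi))$ and $\langle\phi,\phi_1\rangle_Q=\langle E(\phi),E(\phi_1)\rangle_\Pi$.*

*Proof.* By continuity we may take factorizable vectors and treat one factor $G_m$ at a time. Twisting by a Hecke character of $E$ that extends $\eta^{m+1}$ removes $\eta_{G'}$.

For $\varphi\in\tau=\boxtimes_i\tau_i$ and large $S$, Flicker's formula ([Fl1]; see also [Z2, §3]) reads, with our measures,
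$$\int_{A_{M'}^\infty\backslash[M']}\varphi=(\Delta_{M'}^S)^{-1}\prod_iL^{S,*}(1,\tau_i,\mathrm{As})\cdot\beta_{M,S}(W_\varphi).$$
In particular, each $\tau_v$ is distinguished. The integral over $Q'\backslash G'_m$ outside $S$ contributes $\Delta_{M'}^S/\Delta_{G'_m}^S$. Applying Proposition 4.1 at the places of $S$ gives
$$J(\phi)=(\Delta_{G'_m}^S)^{-1}\prod_iL^{S,*}(1,\tau_i,\mathrm{As})\cdot\beta_{m,S}(\mathbf W_S(\phi)).$$
By Shahidi's formula [Sh, §4], on $G_m(F_S)$ we have
$$\mathbf W_S(\phi)=\prod_{i<j}L^S(1,\tau_j\times\tau_i^\vee)\cdot W_{E(\phi)}.$$
Since $\tau_i^\vee\simeq\tau_i^c$, these $L$-values multiply to $L^{S,*}(1,\Pi_m,\mathrm{As})$. This proves the first identity.

The second is the same calculation for the algebra $E\times E$ over $E$ and the representation $\tau\boxtimes\overline\tau$. Flicker's formula is then the Jacquet–Shalika formula for the Petersson product [JS, §4]. ∎

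## 5. The contribution of $\Pi$

This section proves the following result.

**Theorem 5.1.** *If $f$ is regular and isolating, then $I(f)=2^{-r}I_\Pi(f)$.*

### 5.1. The Flicker–Rallis period of the kernel

**5.1.1.** For any $f\in\mathcal S(G(\mathbb A))$, put
$$\Theta_f(x)=\int_{[G']}K_f(x,y)\eta_{G'}(y)\,dy.$$
We have $\|y\|_{[G]}\ll\|x\|_{[G]}\|x^{-1}\gamma y\|$. So by (9), for each $A$ there is an $A'$ such that $|K_f(x,y)|\ll\|x\|_{[G]}^{A'}\|y\|_{[G]}^{-A}$. Thus $\Theta_f$ is continuous and has moderate growth. For rapidly decreasing $\theta$ on $[G]$, Fubini's theorem gives
$$\langle\theta,\Theta_f\rangle_{[G]}=\int_{[G']}(R(f^*)\theta)(y)\eta_{G'}(y)\,dy.\tag{12}$$

**Proposition 5.2.** *If $f$ is isolating, then $\Theta_f=2^{-r}\varphi_f$.*

**5.1.2. Pseudo-Eisenstein series.** Let $(Q,\tau)$ be any cuspidal pair, with $\tau$ trivial on $A_M^\infty$. Let $\mathcal S_{Q,\tau}$ be the space of Schwartz functions $\phi$ on $M(F)N_Q(\mathbb A)\backslash G(\mathbb A)$ such that each function $m\mapsto\phi(mg)$ on $[M]^1$ belongs to $\tau$. This space is stable under $\mathcal S(G(\mathbb A))$. Put
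$$\theta_\phi(g)=\sum_{\gamma\in Q(F)\backslash G(F)}\phi(\gamma g),\qquad\phi_0(g)=\int_{A_M^\infty}\delta_Q(a)^{-1/2}\phi(ag)\,da.$$
Then $\phi_0\in\mathcal A_{Q,\tau}$. The sum of the absolute values in $\theta_\phi$ decreases rapidly on $[G]$. A continuous function of moderate growth that is orthogonal to all $\theta_\phi$, for all $(Q,\tau)$, is zero [MW, I.3.4, II.1.10–12].

**Lemma 5.3.** *If $(Q,\tau)\in\chi$ and $\phi\in\mathcal S_{Q,\tau}$, then $\int_{[G']}\theta_\phi\,\eta_{G'}=2^{-r}J(\phi_0)$.*

*Proof.* By absolute convergence, the integral equals
$$\sum_{\gamma\in Q(F)\backslash G(F)/G'(F)}\ \int_{L_\gamma(F)\backslash G'(\mathbb A)}\phi(\gamma y)\eta_{G'}(y)\,dy,\qquad L_\gamma=G'\cap\gamma^{-1}Q\gamma.$$
Since $\delta_Q^{1/2}$ restricts to $\delta_{Q'}$, formula (1) shows that the term $\gamma=1$ is $2^{-r}J(\phi_0)$. We show that the other terms vanish.

In one of the two factors $G_m$, such a $\gamma$ defines a flag $Y_1\subset Y_2\subset\cdots$ of $E^m$ that is not stable under $c$. Choose complements $Y_{ij}$ to $(Y_{i-1}\cap Y_j^c)+(Y_i\cap Y_{j-1}^c)$ in $Y_i\cap Y_j^c$, with $Y_{ij}^c=Y_{ji}$. Then $Y_k=\bigoplus_{i\le k,\,j}Y_{ij}$.

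The group $L_\gamma$ acts on the graded pieces $Y_i/Y_{i-1}$, and so maps to $M$. In the chosen factor, its unipotent radical has image
$$1+\bigoplus_i\bigoplus_{l<j}\mathrm{Hom}_E(Y_{ij},Y_{il}).$$
Indeed, $X\in\mathrm{Hom}_E(Y_{ij},Y_{il})$ lifts to $X+X^c$, and $X^c:Y_{ji}\to Y_{li}$ acts as zero on the graded pieces. This image is the unipotent radical of a parabolic subgroup of $M$. If it is nontrivial, the term vanishes by cuspidality of $\tau$.

Otherwise each graded piece is a single $Y_{ij}$. As the flag is not $c$-stable, some such piece has $i\neq j$. Then $L_\gamma$ contains $\mathrm{GL}_E(Y_{ij})$, acting by $(g,g^c)$ on the $i$-th and $j$-th pieces. Both $\eta_{G'}$ and the modulus characters are trivial on its norm-one adelic points. The inner integral over $[\mathrm{GL}_E(Y_{ij})]^1$ is thus an invariant pairing between $\tau_i$ and $\tau_j^c\simeq\tau_j^\vee$. It vanishes because $\tau_i\not\simeq\tau_j$. ∎

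**5.1.3. Proof of Proposition 5.2.** We pair both sides with $\theta_\phi$, for $\phi\in\mathcal S_{Q,\tau}$.

Suppose first that $(Q,\tau)\notin\chi$. Then $\langle\theta_\phi,\varphi_f\rangle_{[G]}=0$, since $\varphi_f$ has cuspidal support $\chi$. As $f$ is isolating, $R(f^*)$ kills $\int_{[Z']}\theta_\phi(z\,\cdot)\,dz$. Integrating first over $[Z']$ in (12) gives $\langle\theta_\phi,\Theta_f\rangle_{[G]}=0$.

Now let $(Q,\tau)\in\chi$. By (12), Lemma 5.3, Proposition 4.2 and (3),
$$\langle\theta_\phi,\Theta_f\rangle_{[G]}=2^{-r}J(R(f^*)\phi_0)=2^{-r}\beta(\Pi(f^*)E(\phi_0))=2^{-r}\langle E(\phi_0),\varphi_f\rangle_\Pi.$$
On the other hand, write $\varphi_f=E(\phi_1)$ with $\phi_1\in\mathcal A_{Q,\tau}$. Unfolding $\theta_\phi$, and then using (2) and Proposition 4.2, gives
$$\langle\theta_\phi,\varphi_f\rangle_{[G]}=\langle\phi_0,\phi_1\rangle_Q=\langle E(\phi_0),\varphi_f\rangle_\Pi.$$
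Hence $\Theta_f-2^{-r}\varphi_f$ is orthogonal to every pseudo-Eisenstein series, and is zero. ∎

### 5.2. The Rankin–Selberg period

**Proposition 5.4.** *Let $v$ be a finite place and let $\varphi\in\Pi$. Suppose that $(R(g)\varphi)|\det|_E^s$ is integrable on $[H]$ for all $g\in G(F_v)$ and $s\in\mathbb C$. Then $\int_{[H]}\varphi=\lambda(\varphi)$.*

*Proof.* The function $\mathcal P(s,\varphi)=\int_{[H]}\varphi\,|\det|_E^s$ is entire. It suffices to prove that it equals $Z(s,\varphi)$ for large $\Re s$.

The vectors satisfying the hypothesis form a $G(F_v)$-stable subspace of $\Pi_v\otimes\Pi^v$. This subspace has the form $\Pi_v\otimes\mathcal V$. Fix $\varphi^v\in\mathcal V$. As forms in $w\in\Pi_v$, both $\mathcal P(s,w\otimes\varphi^v)$ and $Z(s,w\otimes\varphi^v)$ are multiples of the local zeta integral $Z_v(s,w)$, by [AGRS]. So it is enough to compare them at one $w$ with $Z_v(s,w)\neq0$.

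By the theorem of Gelfand and Kazhdan, $\Pi_{n+1,v}$ contains the compact induction of $\psi_N$ from $N_{n+1}(F_v)$ to $P_{n+1}(F_v)$. This subspace has zero coinvariants under the unipotent radical of every proper upper triangular parabolic subgroup [BZ, §5]. Take $w=w_n\otimes w_{n+1}$, where the Whittaker function of $w_n$ is nonzero at $1$, and $w_{n+1}$ lies in this subspace with small support around $1$. We can then arrange that $Z_v(s,w)=1$.

Replace $\varphi$ by $w\otimes\varphi^v$. In the second variable, its constant terms along those radicals vanish on $P_{n+1}(\mathbb A)$. Let $\varphi^\psi$ be its Whittaker coefficient in that variable. The Fourier expansion of cuspidal functions on the mirabolic group [Co, Lecture 4] gives
$$\varphi(x,x)=\sum_{\gamma\in N_n(F)\backslash G_n(F)}\varphi^\psi(\gamma x,\gamma x).$$
Therefore
$$\mathcal P(s,\varphi)=\int_{N_n(F)\backslash G_n(\mathbb A)}\varphi^\psi(x,x)|\det x|_E^s\,dx=Z(s,\varphi).$$

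To justify the unfolding, write $x=ut\kappa$ in Iwasawa coordinates and put $t_{n+1}=1$. Uniform moderate growth and integration by parts give the usual gauge estimate
$$|\varphi^\psi(x,x)|\ll_A\prod_{i=1}^n\max(|t_i|,|t_i|^{-1})^C\,\|t_i/t_{i+1}\|^{-A}.$$
Here $\|\cdot\|$ is the height on $\mathbb A_E$, the exponent $C$ is fixed, and $A$ is arbitrary. For large $\Re s$, the absolute integral is thus bounded by convergent Tate integrals. ∎

### 5.3. Proof of Theorem 5.1

Let $f$ be regular at $v_0$, and take a finite place $v\neq v_0$. For $g\in G(F_v)$ we have $R(g)\Theta_f=\Theta_{f(g^{-1}\cdot)}$, and $f(g^{-1}\cdot)$ is still regular. By §3.3.2, the vector $\Theta_f=2^{-r}\varphi_f$ satisfies the hypothesis of Proposition 5.4. Hence
$$I(f)=\int_{[H]}\Theta_f=2^{-r}\lambda(\varphi_f)=2^{-r}I_\Pi(f).\qquad∎$$

## 6. Proofs of the two theorems

### 6.1. The identity of relative characters

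The following identity has no support condition.

**Proposition 6.1.** *Every $S$-family satisfies*
$$\sum_{h\in\mathcal H^S}\ \sum_{\sigma\in\mathcal A_h^S}J_\sigma(f^h)=2^{-r}I_\Pi(f).\tag{13}$$

*Proof.* Choose a split place $v_0\notin S$ and put $S_1=S\cup\{v_0\}$. Identify $U_h(F_{v_0})$ with $\mathbf G$ and $G(F_{v_0})$ with $\mathbf G\times\mathbf G$. Then $\Pi_{v_0}=\rho\boxtimes\rho^\vee$, with $\rho$ as in Proposition 3.1. Our family is also an $S_1$-family, with components $f_{v_0}$ and $f_{v_0}^\flat$ at $v_0$.

Keep all components away from $v_0$ fixed. As a function of $f_{v_0}$, the value $I_\Pi(f)$ is a multiple of $j_\rho(f_{v_0}^\flat)$. This is because, up to scalars, $\beta$ is the canonical pairing on $\rho\otimes\rho^\vee$ at $v_0$, and $\lambda$ is $\ell\otimes\ell^\vee$. Likewise, if $\sigma_{v_0}\simeq\rho$, uniqueness of $\ell$ and $\ell^\vee$ shows that $J_\sigma(f^h)$ is a multiple of $j_\rho(f^h_{v_0})$.

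Let $K$ be given by Proposition 3.1. Only finitely many members of the sets $\mathcal A_h^{S_1}$ have nonzero vectors of level $K$ at $v_0$ and of the level of $f^h$ elsewhere. Let $\Sigma$ be the set of their $v_0$-components other than $\rho$. Take the corresponding $\Phi$, scaled so that $j_\rho(\Phi)=j_\rho(f_{v_0}^\flat)$.

Choose $e\in C_c^\infty(\mathbf G)$ of integral $1$. Replace $f_{v_0}$ by $(g_1,g_2)\mapsto\Phi(g_1g_2^{-1})e(g_2)$, and replace each $f^h_{v_0}$ by $\Phi$. This gives an $S_1$-family $(\tilde f,\tilde f^h)$. Its functions are regular, since the first component of $s(g_1,g_2)$ is $\mathbf H$-conjugate to $\nu(g_1g_2^{-1})$. By construction,
$$I_\Pi(\tilde f)=I_\Pi(f),\qquad\sum_{\sigma\in\mathcal A_h^{S_1}}J_\sigma(\tilde f^h)=\sum_{\sigma\in\mathcal A_h^S}J_\sigma(f^h).$$

Now apply Theorem 2.1 to this $S_1$-family. The resulting functions are still regular, so (10) gives
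$$I(\mu\star\tilde f)=\sum_hJ^h(\mu^h\star\tilde f^h).$$
By Theorem 5.1, the left side is $2^{-r}I_\Pi(\tilde f)$. By Theorem 2.1(3), each kernel on the right is a finite sum of cuspidal kernels, and its integral is $\sum_{\sigma\in\mathcal A_h^{S_1}}J_\sigma(\tilde f^h)$. This proves (13). ∎

### 6.2. Proof of Theorem 1.1

**6.2.1. From 1 to 2.** Each $I^\natural_{\Pi_v}$ is nonzero and continuous. By §2.3.2, we can therefore choose an $S$-family with $I^\natural_{\Pi_v}(f_v)\neq0$ for all $v\in S$. If $L(\frac12,\Pi)\ne0$, then (6) and (13) show that some $J_\sigma(f^h)$ is nonzero. The period $\mathcal P_h$ is nonzero on this $\sigma$.

**6.2.2. From 2 to 1.** Let $h_0$ and $\sigma_0$ be as in statement 2. Choose the cuspidal decomposition to contain $\sigma_0$. Choose $S$ so large that $h_0\in\mathcal H^S$, that $\sigma_0\in\mathcal A_{h_0}^S$, and that $\mathcal P_{h_0}$ is nonzero on a vector unramified outside $S$.

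There is a factorizable function $\Phi$, with components the characteristic functions of the integral points outside $S$, such that $\mathcal P_{h_0}\circ\sigma_0(\Phi)\neq0$. For every $\sigma$,
$$J_\sigma(\Phi*\Phi^*)=\sum_\varphi|\mathcal P_{h_0}(\sigma(\Phi)\varphi)|^2\geq0,$$
with strict inequality for $\sigma_0$.

At each $v\in S$, take the collection equal to $\Phi_v*\Phi_v^*$ for $h_{0,v}$ and to $0$ for the other spaces. For these collections the left side of (13) is positive. It is a finite sum, continuous in the archimedean components. By §2.3.2, we can perturb those components so that all the collections have matches and the sum remains nonzero. Then $I_\Pi(f)\neq0$ by (13), and $L(\frac12,\Pi)\neq0$ by (6). ∎

### 6.3. Proof of Theorem 1.2

**6.3.1.** Let $\sigma$ be everywhere tempered, and take $S$ large enough that $\sigma\in\mathcal A_h^S$. Put
$$J_{\sigma_v}(\Phi)=\int_{U'_h(F_v)}\mathrm{tr}\big(\sigma_v(x)\sigma_v(\Phi)\big)\,dx.$$
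We have $\Delta_{U_h}^S=\Delta_{U'_h}^S\prod_{i=1}^{n+1}L^S(i,\eta^i)$. By the unramified computation of [Ha] and by [Z2, Lemma 1.7], Theorem 1.2 is therefore equivalent to
$$J_\sigma(f^h)=2^{-r}\frac{L^S(\frac12,\Pi)}{L^S(1,\sigma,\mathrm{Ad})}\prod_{v\in S}J_{\sigma_v}(f_v^{h_v}),\tag{14}$$
for all large $S$ and all $f^h$ of the shape in §2.3.3.

If some $\sigma_v$ has no nonzero continuous $U'_h(F_v)$-invariant form, both sides of the theorem vanish. Assume from now on that every $\sigma_v$ has one. By continuity and §2.3.2, we may also assume that $f^h$ belongs to an $S$-family.

**6.3.2.** We use three results.

* A cuspidal representation with weak base change $\Pi$ has local base change $\Pi_v$ at every place, and occurs with multiplicity one [Mo, KMSW].
* As $h_v$ varies, the tempered packets with base change $\Pi_v$ contain exactly one $U'_{h_v}(F_v)$-distinguished representation [BP1].
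* For that representation and for matching functions,
$$L(\tfrac12,\Pi_v)\,I^\natural_{\Pi_v}(f_v)=\kappa_v\,J_{\sigma_v}(f_v^{h_v}).$$
The constants $\kappa_v$ equal $1$ almost everywhere, and their product is $1$ [BP4, Theorem 4 and the remarks following it].

By the first two results and the Hasse principle for Hermitian spaces, only $(h,\sigma)$ can contribute to (13). Formula (6) and the third result then give
$$J_\sigma(f^h)=2^{-r}\frac{L^S(\frac12,\Pi)}{L^S(1,\Pi,\mathrm{As}_G^-)}\prod_{v\in S}J_{\sigma_v}(f_v^{h_v}).$$
Since $L(s,\Pi,\mathrm{As}_G^-)=L(s,\sigma,\mathrm{Ad})$, this is (14). ∎
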